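# Collective Experimentation under Arbitrary Correlation and Disclosure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group of $N$ agents keeps a risky action $R$ in force as long as at least $m$ of them vote for it. Each agent learns from Poisson payoffs whether $R$ is good for her. Chen (2025) finds the thresholds $k=m/N$ that aggregate information when there are two aggregate states and payoffs are private, and leaves the case of public payoffs open. We allow any exchangeable distribution of types with full support. With either private or public payoffs, a large group adopts $R$ exactly when the realized share of good types exceeds $k+(1-k)s/g$, where $s/g$ is the break-even share. We bound the error explicitly for every $N$ and $m$, independently of the prior, and the order $m^{-1/2}$ of the bound is optimal. This settles the public case and characterizes all quota sequences that aggregate information. Under partial disclosure the conclusion can fail, but only through abandonment of $R$ before many winners have emerged. In Chen's model we compute the largest limiting probability of such a failure.

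**Keywords:** Collective experimentation, information aggregation, disclosure.

**JEL:** C73, D72, D83.

## 1. Introduction

A country that tries a reform learns two things at once: how many citizens benefit, and who they are. The first determines whether the reform is worth keeping, while the second determines how people vote. It is therefore unclear which reforms survive a trial, and whether publishing the results of the trial makes a difference.

Strulovici (2010a) studies this problem by adding voting to the exponential bandit model of Keller, Rady, and Cripps (2005). A safe action $S$ pays everyone a flow $s$. A risky action $R$ pays an expected flow $g>s$ to good types and nothing to bad types. In his main model types are independent, so a large society faces no aggregate uncertainty.

Chen (2025) introduces such uncertainty. Types are good with probability $\rho_H$ in one state and $\rho_L$ in another. Payoffs are private, and voters learn about the state by conditioning on being pivotal. Chen's main result is that a fixed voting threshold $k$ aggregates information if and only if
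$$k<k^*:=\frac{\rho_Hg-s}{g-s}.$$
The proof uses the likelihood ratio of the two states and the fact that the equilibrium has a single cut-off. With public payoffs there is a cut-off for each number of winners, and Chen (2025, Section 6) leaves open whether information is aggregated.

In this paper we remove the two-state assumption and treat both kinds of observability. Types may be positively or negatively correlated, and the prior may change with the size of the group. Our main result, Proposition 3, says that $R$ survives when the realized share of good types is above
$$\rho(k):=k+(1-k)\frac sg$$
and is abandoned when the share is below it, up to an explicit error that does not depend on the prior. For example, if $g=2s$, a reform is efficient when it benefits half of the population, but it survives majority rule only when it benefits three quarters. Chen's condition is the special case $\rho_H>\rho(k)$, and it holds with public payoffs too.

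The intuition is as follows. Agents who do not yet know their type lose control once a fraction $k$ of the group has learned that it benefits. Just before this happens, they favor $R$ if the share of good types among the remaining fraction $1-k$ exceeds $s/g$. This gives $\rho(k)$. At earlier dates the undecided group also contains the future winners, so it is more favorable to $R$. We turn this observation into an exact property of equilibrium beliefs, which spares us from computing the cut-offs.

One might expect the same threshold under every disclosure policy between the two extremes. Half of this is true: a reform below the threshold is asymptotically never adopted. The other half is false, because one early announcement followed by silence can end a good reform. We show that early abandonment is the only possible failure and determine its worst-case probability in the two-state model.

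Section 2 presents the model and characterizes equilibria. Section 3 studies large groups, and Section 4 considers partial disclosure. Section 5 discusses related work, and Section 6 concludes. Proofs are in the Appendix.

## 2. Model and Equilibrium

### 2.1 Model Setting

Time is continuous and payoffs are discounted at rate $r>0$. There are $N$ agents, each of whom has a good or a bad type that nobody observes. Types are exchangeable. The number $G$ of good types has a distribution $\pi$ with full support on $\{0,\dots,N\}$, and is otherwise unrestricted.

Action $S$ pays each agent a flow $s>0$. Action $R$ pays bad types nothing. It pays good types lump sums at independent Poisson times of intensity $\lambda$, with expected flow $g>s$. An agent who has received a lump sum is a *sure winner*, and the others are *unsure voters*.

Action $R$ is in force at date $0$, and votes are cast at all dates $t>0$. As soon as fewer than $m$ agents vote for $R$, action $S$ is implemented forever. We assume $1\le m<N$, so that no agent has a veto.

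Let $K_t$ be the number of sure winners at $t$ if $R$ is kept until then. Let $\sigma_j$ be the date at which $K$ reaches $j$, with $\sigma_0=0$ and $\sigma_j=\infty$ if $G<j$.

A *disclosure rule* makes finitely many public announcements. The dates and contents of those made by time $t$ are determined by $(K_v)_{v\le t}$ and an independent random variable $\xi$. The public history $h_t$ consists of $t$ and these announcements. *Private payoffs* correspond to the rule that announces nothing, and *public payoffs* to the rule that announces each new winner at once.

In the *two-state model*, the state is $H$ with probability $q_0\in(0,1)$ and $L$ otherwise. In state $\omega$, types are independently good with probability $\rho_\omega$, where $0<\rho_L<s/g<\rho_H<1$.

### 2.2 Equilibria

Following Chen (2025), we consider profiles in which sure winners vote for $R$ and all unsure voters cast the same vote $d(h_t)\in\{R,S\}$. Action $S$ is then implemented at
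$$T=\inf\{t>0:K_t<m,\ d(h_t)=S\}.$$
We say that $R$ is *adopted* if $T=\infty$ and *abandoned* otherwise.

Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by $K$ and $\xi$. Rules and strategies are taken to be progressively measurable, so $T$ is a stopping time. A stopping time $\tau$ is *feasible* if $\tau<\sigma_m$ or $\tau=\infty$.

To exclude coordination failures, we require unsure voters to vote as if they were decisive. The *ceiling* $J(h)$ of a history $h$ at date $t$ is the largest $j<m$ such that $h$ can occur with $K_t=j$. If there is no such $j$, votes at $h$ are irrelevant. At $h$, an unsure voter conditions on $K_t=J(h)$. She may hold any belief about the past path and $\xi$ that is compatible with this event and with $h$.

A *postponement* at $h$ keeps $R$ until a given date $u>t$ or the next announcement, whichever comes first, and follows $d$ from then on. All payoffs below are net of $s/r$.

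**Definition 1.** The strategy $d$ is an *equilibrium* if the following hold at every history $h$.

- **(E1)** If $d(h)=R$, following $d$ gives an unsure voter a strictly positive payoff.
- **(E2)** If $d(h)=S$, no postponement gives her a strictly positive payoff.

With private payoffs the ceiling is always $m-1$, which is Chen's pivotal event. With public payoffs it is the true number of winners, as in Strulovici (2010a). For other rules, conditioning on the ceiling is a modeling choice: a voter conditions on being pivotal whenever this is possible, and on the nearest event otherwise.

### 2.3 Beliefs

Given $G$, winners arrive at rate $\lambda(G-K_t)$. Hence the posterior given $\mathcal F_t$ depends only on $t$ and $K_t=j$:
$$\Pr\nolimits_{j,t}(G=n)\ \propto\ \pi(n)\frac{n!}{(n-j)!}e^{-\lambda tn},\qquad n\ge j.\tag{1}$$
We write $E_{j,t}$ for expectations starting from $(j,t)$, and $E[Z;A]$ for $E[Z\mathbf 1_A]$. Define
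$$G^*=m-1+(N-m+1)\frac sg,\qquad \Delta=G-G^*,$$
$$\mu(j,t)=E_{j,t}[\Delta],\qquad X(j,t)=E_{j,t}[G-j].$$
Thus $G^*/N=\rho((m-1)/N)$. By (1), the posterior rises with $j$ and falls with $t$ in the likelihood ratio order. So $\mu$ is nondecreasing in $j$, and continuous and nonincreasing in $t$. By full support, $X(j,t)\to0$ as $t\to\infty$.

When there are $j$ winners, the total flow gain from $R$ to the other $N-j$ agents is
$$D_j=g(G-j)-s(N-j),\qquad D_0\ge D_1\ge\dots\ge D_{m-1}=g\Delta.\tag{2}$$
Let $\phi(t)=(1-e^{-rt})/r$, with $\phi(\infty)=1/r$. By symmetry, keeping $R$ until a stopping time $\tau\ge t$ gives each unsure voter $E_{j,t}[D_j\phi(\tau-t)]/(N-j)$.

Fix the past path and $\xi$, and let $u\in[t,\infty]$ be the value that $\tau$ takes if no new winner arrives. Conditioning on the date $v$ of the next winner gives
$$E_{j,t}[D_j\phi(\tau-t)]=\int_t^uW_j(t,v)\Big\{E_{j,v}[D_j]+\lambda X(j,v)\,E_{j+1,v}[D_j\phi(\tau-v)]\Big\}\,dv,\tag{3}$$
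where $W_j(t,v)=\exp\big(-\int_t^v(r+\lambda X(j,w))\,dw\big)$.

### 2.4 Equilibrium Characterization

If $j=m-1$ and $\tau$ is feasible, the next winner makes $R$ permanent. The term in braces in (3) is then $(g/r)f(v)$, where
$$f(v)=r\mu(m-1,v)+\lambda X(m-1,v)\mu(m,v)=E_{m-1,v}\big[(r+\lambda(G-m+1))\Delta\big].\tag{4}$$
Let $\hat t=\inf\{t\ge0:f(t)\le0\}$. In the two-state model, $f(\hat t)=0$ is Chen's indifference condition.

**Proposition 1.** *The date $\hat t$ is finite, and the following hold.*

1. *In every equilibrium of every disclosure rule, at a history with ceiling $m-1$, unsure voters vote for $S$ if and only if $t\ge\hat t$.*
2. *With private payoffs, this cut-off strategy is the unique equilibrium.*
3. *With public payoffs, there is a unique equilibrium, and it depends only on $(K_t,t)$.*

A single unsure voter can change the outcome only when the others vote for $S$ and there are $m-1$ winners. Part 1 shows that delay does not pay in that event, so Definition 1 also rules out profitable individual deviations. The equilibrium in part 3 is the Markov equilibrium of Chen's open question.

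The next result is exact and holds for every $N$.

**Proposition 2.** *In every equilibrium of every disclosure rule, almost surely:*

1. *if $R$ is abandoned, then $E[G\mid\mathcal F_T]\le G^*$;*
2. *if $R$ is adopted, then $\sigma_m\le\hat t$ and $E[G\mid\mathcal F_{\sigma_m}]\ge G^*$.*

The group therefore decides as would an observer who sees the number of winners and wants to adopt $R$ exactly when $G>G^*$. Disclosure affects only how much evidence has accumulated when the decision is made.

## 3. Large Number of Agents

### 3.1 The Adoption Threshold

With $\Delta^\pm=\max\{\pm\Delta,0\}$, let
$$\ell=\frac{\Delta^+\mathbf 1\{T<\infty\}+\Delta^-\mathbf 1\{T=\infty\}}{N}.$$
This is zero if the outcome agrees with the sign of $G-G^*$. Otherwise it is the distance between the share of good types and the threshold $G^*/N$.

**Proposition 3.**

1. *For every $N$, $m$ and prior, with either private or public payoffs,*
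$$E[\ell]\le\sqrt{\frac1m+\frac{r}{\lambda N}}.\tag{5}$$
2. *For each $\delta>0$ there is $c>0$ with the following property. For all large $N$ and all $m\le(1-\delta)N$, there is a prior under which every feasible stopping time has $E[\ell]\ge c/\sqrt m$.*

Suppose that $m\to\infty$ and $m/N\to k$. By (5) and Markov's inequality, for each $\epsilon>0$, uniformly over priors,
$$\Pr\big(G/N\ge\rho(k)+\epsilon,\ T<\infty\big)+\Pr\big(G/N\le\rho(k)-\epsilon,\ T=\infty\big)\to0.$$

We sketch the argument. Once many winners have arrived, $G/N$ is known accurately, and Proposition 2 gives the right decision. The remaining danger is that publicly informed voters stop after an unlucky start. But they stop only when no further testing would pay for the observer described above. Comparison with a simple sequential test shows that this rarely happens when $G>G^*$. Finally, every reform adopted under public payoffs is also adopted under private payoffs, so the same estimate covers both cases.

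### 3.2 Limit Cut-Off

Observability does affect how long an unsuccessful trial lasts. For $x\in[0,1)$, let
$$\bar t(x)=\frac1\lambda\ln\max\left\{1,\frac{x(g-s)}{(1-x)s}\right\}.$$
This is the stopping date of a myopic agent whose type is initially good with probability $x$.

**Proposition 4.** *Let $m/N\to k\in(0,1)$.*

1. *With private payoffs, if the law of $G/N$ converges to a distribution with support $[0,1]$, then*
$$\hat t\to\bar t(\rho(k))=\frac1\lambda\ln\left(1+\frac{kg}{(1-k)s}\right).$$
2. *With public payoffs, for every sequence of priors and every $\epsilon>0$,*
$$\Pr\big(G/N\le\rho(k)-\epsilon,\ |T-\bar t(G/N)|>\epsilon\big)\to0.$$

Chen's limit cut-off is constant for large $k$. With a rich set of states it is instead strictly increasing, unbounded and independent of the prior. Public payoffs shorten unsuccessful trials, and they end inefficient reforms almost immediately.

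### 3.3 Information Aggregation

In the two-state model, a sequence of equilibria *aggregates information* if $\Pr(T=\infty\mid H)\to1$ and $\Pr(T=\infty\mid L)\to0$.

**Proposition 5.** *Consider the two-state model with any quota sequence $m=m_N$ and with either private or public payoffs. Information is aggregated if and only if*
$$m\to\infty\qquad\text{and}\qquad\sqrt N\left(k^*-\frac mN\right)\to+\infty.\tag{6}$$
*In particular, with public payoffs a fixed threshold $k\in(0,1)$ aggregates information if and only if $k<k^*$.*

Chen's definition also asks that $S$ arrive in state $L$ by a date independent of $N$. This holds under (6), by Lemma 2 in the Appendix.

Since $k^*$ can be arbitrarily small, a quota sequence works in every two-state model if and only if $m\to\infty$ and $m/N\to0$. Such a sequence in fact works for all priors. Indeed, $|G^*/N-s/g|\le m/N$. So the expected long-run flow loss per agent, relative to a planner who knows $G$, is at most $g(E[\ell]+m/N)$.

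## 4. Partial Disclosure

By Proposition 1, any rule that never excludes $m-1$ winners while votes matter yields the private outcome. An example is the rule that reports each new winner independently with a probability less than one.

A rule that reveals an upper bound on the number of winners can do worse. Suppose that voters receive one disappointing report and expect no more. If they continue, they are committed to $R$ until $\hat t$ even in a bad state, and they may prefer to stop. Chen (2025, Section 4) uses this mechanism to obtain a failure of positive probability when $S$ is reversible. The next result shows how far it can go in our setting.

For part 2 we use Chen's Proposition 2. It states that if $q_0\rho_H+(1-q_0)\rho_L>s/g$ and $m=\lceil kN\rceil$, then $\hat t$ converges to a limit $\hat t_k\in(0,\bar t(\rho_H)]$, and $\hat t_k\to0$ as $k\to0$.

**Proposition 6.**

1. *For every prior, disclosure rule and equilibrium, and every $1\le n\le m$,*
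$$E\big[\ell;\ T=\infty\text{ or }K_T\ge n\big]\le\frac1{2\sqrt n}.\tag{7}$$
2. *In the two-state model, let $q_0\rho_H+(1-q_0)\rho_L>s/g$ and $m=\lceil kN\rceil$ with $0<k<k^*$. Then*
$$\lim_{N\to\infty}\ \sup\ \Pr(T<\infty\mid H)=\frac{(1-q_0)(s-\rho_Lg)}{q_0(\rho_Hg-s)}\left(1-e^{-r\hat t_k}\right),\tag{8}$$
*where the supremum is over all disclosure rules and their equilibria.*

Part 1 says that, when the quota is large, the adoption threshold can fail only through abandonment while the number of winners is still bounded. Part 2 shows that this failure occurs, although both private and public payoffs aggregate information. The right side of (8) vanishes as $k\to0$, so a low threshold protects the group against every disclosure rule at once.

## 5. Related Literature

The closest paper is Chen (2025), to which the two-state model, its private cut-off and the value $k^*$ are due. Our Propositions 3–5 extend Chen's Propositions 2 and 3 to general priors, general quota sequences and public payoffs, and add a finite-population bound. The rule that attains (8) adapts Chen's example from the reversible case. The matching upper bound over all rules is new.

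The backward induction on the number of winners in Proposition 1 is from Strulovici (2010a). He also shows that voters with independent types become myopic in large groups, which points to the threshold $\rho(k)$ when there is no aggregate uncertainty. Strulovici (2010b) treats correlated types with two voters under unanimity. Ginzburg (2024) formulates decisive voting through postponements, as in our (E2). Heidhues, Rady, and Strack (2015) study private payoffs when agents experiment individually.

Inference from pivotality is central to Feddersen and Pesendorfer (1997). The gap between $\rho(k)$ and $s/g$ is a dynamic form of the status quo bias of Fernandez and Rodrik (1991); see also Ali, Mihm, and Siga (2025). Our estimates use a one-sided sequential test in the spirit of Wald (1947) and the standard two-point method for lower bounds (Tsybakov, 2009).

## 6. Concluding Remarks

In a large group, the reforms that survive a trial are determined by the voting threshold and the ratio $s/g$. Neither the correlation among types nor the choice between private and public payoffs matters.

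We have kept Chen's restriction to symmetric pure strategies and have treated only an irreversible safe action. We have not shown that every partial disclosure rule has an equilibrium; our bounds apply to all equilibria that exist. Messages sent to individual voters, and inconclusive news about types, remain open.

## Appendix: Proofs

### A.1 Proof of Proposition 1

By (1) and (4), $f(t)$ has the sign of
$$\sum_{n=m-1}^N\pi(n)\frac{n!}{(n-m+1)!}\big(r+\lambda(n-m+1)\big)(n-G^*)e^{-\lambda t(n-G^*)}.$$
Every term is nonincreasing in $t$, and the term $n=m-1$ decreases strictly to $-\infty$. So $\hat t$ is finite, $f>0$ on $[0,\hat t)$, and $f<0$ on $(\hat t,\infty)$.

*Parts 1 and 2.* Consider a history with ceiling $m-1$. If $t\ge\hat t$, no continuation has a positive payoff by (3), so (E1) forces $S$. If $t<\hat t$, consider the postponement until $\hat t$. Without a new winner the ceiling remains $m-1$, so in (3) we have $u\in(t,\hat t]$. The payoff is positive, and (E2) forces $R$. With private payoffs, the same signs show that the cut-off strategy satisfies (E1) and (E2).

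*Part 3.* We use downward induction on the number $j<m$ of winners. Suppose that play at higher counts is uniquely determined and depends only on the count and the date. The term in braces in (3) is then a given bounded function $B_j(v)$. The function
$$\Psi(u)=\int_0^uW_j(0,v)B_j(v)\,dv$$
is continuous on $[0,\infty]$. Waiting from $t$ until $u$ pays a positive multiple of $\Psi(u)-\Psi(t)$.

Fix the dates of the first $j$ winners. Let $\mathcal S$ be the set of dates at which $d=S$ if no further winner arrives, and let $\nu(u)=\inf(\mathcal S\cap[u,\infty))$. Condition (E1) says that $\Psi(\nu(u))>\Psi(u)$ for $u\notin\mathcal S$. Condition (E2) says that $\Psi(\nu(u))\le\Psi(t)$ for $t\in\mathcal S$ and $u>t$. Together they force
$$\mathcal S=\{t:\Psi(t)\ge\Psi(u)\text{ for all }u\ge t\}.$$
Conversely, this set is closed, and for it $\nu(t)$ is the earliest maximizer of $\Psi$ on $[t,\infty]$. So it satisfies both conditions. ∎

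We record a consequence. With public payoffs, every feasible $\tau\ge T$ satisfies
$$E\left[\int_T^\tau e^{-r(v-T)}D_{\min\{K_v,m-1\}}\,dv\ \Big|\ \mathcal F_T\right]\le0\quad\text{on }\{T<\infty\}.\tag{9}$$
To see this, let $Y_j(t)\ge0$ be the total equilibrium payoff of the unsure voters at $(j,t)$. By the construction above, it is the maximum of (3) over $u$. We claim that every feasible $\tau\ge t$ satisfies
$$E_{j,t}\int_t^\tau e^{-r(v-t)}D_{\min\{K_v,m-1\}}\,dv\le Y_j(t).$$
Decompose the left side at the next winner, as in (3). For $j=m-1$ the continuation term equals the equilibrium one. For $j<m-1$ it is at most $Y_{j+1}(v)$ by downward induction. This is at most the equilibrium continuation term, because $D_{j+1}\le D_j$. The claim follows. Since $\mathcal S$ is closed, $Y_{K_T}(T)=0$, which gives (9).

### A.2 Proof of Proposition 2

*Part 1.* We show that, at a history $h$ of date $t$,
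$$d(h)=S\quad\Longrightarrow\quad\mu(J(h),t)\le0.\tag{10}$$
This suffices. Indeed, a finite $T$ is the infimum of dates $v$ with $d(h_v)=S$ and $K_v\le J(h_v)$. Monotonicity of $\mu$ in $j$ and right-continuity then give $\mu(K_T,T)\le0$.

We prove (10) by downward induction on $j=J(h)$. Suppose that $\mu(j,t)>0$. Let $\tau>t$ be the stopping date produced by any postponement. Let $t'>t$ be the first date with $\mu(j,t')=0$, and put $\zeta=\min\{\tau,\sigma_{j+1},t'\}>t$. Then
$$rE_{j,t}[\Delta\phi(\tau-t)]=rE_{j,t}[\Delta\phi(\zeta-t)]+E_{j,t}\big[e^{-r(\zeta-t)}\Delta;\ \zeta<\tau\big]-E_{j,t}\big[e^{-r(\tau-t)}\Delta;\ \zeta<\tau<\infty\big].$$

The first expectation on the right equals $E_{j,t}\int_t^\zeta e^{-r(v-t)}\mu(j,v)\,dv>0$. The second is nonnegative, because $\mu(K_\zeta,\zeta)\ge\mu(j,\zeta)\ge0$.

The third is nonpositive, because $\mu(K_\tau,\tau)\le0$ on $\{\zeta<\tau<\infty\}$. If $K_\tau>j$, this follows from the induction hypothesis, by the argument just given for $T$. If $K_\tau=j$, it holds because $\tau>\zeta=t'$.

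Since $D_j\ge g\Delta$, the postponement has a strictly positive payoff. By (E2), $d(h)=R$.

*Part 2.* The term in braces in (3) is at most $X(j,v)(g+\lambda gN/r)-s$, which is negative for large $v$. By (E1), $d=S$ at all sufficiently late histories, so adoption requires $\sigma_m<\infty$. Between $\sigma_{m-1}$ and $\sigma_m$ the ceiling is $m-1$. Adoption therefore requires $\sigma_m\le\hat t$, and hence $f(\sigma_m)\ge0$. Finally, (4) and the monotonicity of $\mu$ give
$$f(t)\ge0\ \Rightarrow\ \mu(m,t)\ge0,\qquad f(t)\le0\ \Rightarrow\ \mu(m-1,t)\le0.\tag{11}$$
The first implication completes the proof. ∎

### A.3 Proof of Proposition 3

Starting from $(j,t)$, and for $b>0$, define
$$Q_v=K_v-j-\lambda\int_t^v(G^*-K_w)\,dw,\qquad\tau_b=\inf\{v\ge t:Q_v\le-b\}.$$

**Lemma 1.** *Let $n\ge1$.*

*(a) Conditional on $G$,*
$$\Delta^+\Pr(\tau_b<\infty)\le\frac N{2eb},\qquad E[\Delta^-(\tau_b-t)]\le\frac b\lambda,\qquad\Delta^-\Pr(\sigma_{j+n}\le\tau_b)\le\frac{Nb}n.$$

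*(b) Let $\zeta$ be a stopping time, and let $A_+,A_-\in\mathcal F_\zeta$ be disjoint events on which $\sigma_{j+n}\le\zeta<\infty$. Suppose that $\mu(K_\zeta,\zeta)\ge0$ on $A_+$ and $\mu(K_\zeta,\zeta)\le0$ on $A_-$. Then*
$$E_{j,t}[\Delta^-;A_+]+E_{j,t}[\Delta^+;A_-]\le\frac N{2\sqrt n}.$$

*Proof.* (a) If $\Delta>0$, put $\theta=2\Delta/N$. The drift of $e^{-\theta Q}$ is $\lambda e^{-\theta Q}$ times
$$(G-K)(e^{-\theta}-1)+\theta(G^*-K)\le-\theta\Delta+N\theta^2/2=0.$$
So $e^{-\theta Q}$ is a supermartingale, and $\Delta\Pr(\tau_b<\infty)\le\Delta e^{-2b\Delta/N}\le N/(2eb)$.

If $\Delta<0$, we use the martingale $Q_v-\lambda\Delta(v-t)$. Since $Q$ has no downward jumps, $Q\ge-b$ up to $\tau_b$. Optional stopping gives $\lambda|\Delta|E[\tau_b-t]\le b$. Hence
$$E[K_{\tau_b}-j]\le\lambda NE[\tau_b-t]\le Nb/|\Delta|,$$
and Markov's inequality gives the last bound.

(b) Let $B=\{\sigma_{j+n}\le\tau_b\}$. The events $A_+\setminus B$ and $A_-\cap B$ lie in $\mathcal F_\zeta$, so
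$$E[\Delta^-;A_+\setminus B]\le E[\Delta^+;A_+\setminus B],\qquad E[\Delta^+;A_-\cap B]\le E[\Delta^-;A_-\cap B].$$
The sum in (b) is therefore at most $E[\Delta^-;B]+E[\Delta^+;B^c]$. By (a), this is at most $N\max\{b/n,1/(2eb)\}$. Take $b=\sqrt{n/(2e)}$ and note that $2e>4$. ∎

Apply (b) from $(0,0)$ with $n\le m$, $\zeta=\min\{T,\sigma_m\}$, $A_+=\{T=\infty\}$ and $A_-=\{T<\infty,\ K_T\ge n\}$. Proposition 2 supplies the hypotheses, and we obtain (7) for every disclosure rule.

*Part 1.* Let $\varepsilon_N$ be the right side of (5). By (7) with $n=m$,
$$E[\Delta^-;T=\infty]\le N\varepsilon_N/2.$$
It remains to prove the same bound for $E[\Delta^+;T<\infty]$.

Consider public payoffs first. Start $Q$ at $(0,0)$. Let $\tau^0=\tau_b$ if $\tau_b<\sigma_m$, and $\tau^0=\infty$ otherwise. Then $\tau=\max\{T,\tau^0\}$ is feasible, so (9) and (2) give $E[\Delta\phi(\tau-T);T<\infty]\le0$. Consequently,
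$$E[\Delta^+;\ T<\infty,\ \tau^0=\infty]\le E[\Delta^-r\phi(\tau^0)]\le E\big[\Delta^-\big(r\tau_b+\mathbf 1\{\sigma_m\le\tau_b\}\big)\big].$$
Add $E[\Delta^+;\tau_b<\infty]$ and apply Lemma 1(a) for each value of $G$. This gives
$$E[\Delta^+;T<\infty]\le N\max\{1/(2eb),\ b\varepsilon_N^2\}.$$
For $b=1/(\varepsilon_N\sqrt{2e})$, the right side is at most $N\varepsilon_N/2$.

With private payoffs, $R$ is abandoned exactly when $\sigma_m>\hat t$. By Proposition 2, it is then also abandoned with public payoffs. So the same bound holds.

*Part 2.* Let $G_\pm$ be $G^*\pm\eta N/\sqrt m$, rounded to integers away from $G^*$. Take $\eta>0$ small, depending only on $\delta$ and $s/g$, and take $N$ large. Then
$$G_+\le N,\qquad G_--m+1\ge\frac{\delta sN}{2g},\qquad G_+-G_-\le\frac{3\eta N}{\sqrt m}.$$
Choose a full-support prior with weight at least $1/3$ on each of $G_\pm$.

Given $G=G_\pm$, adoption is determined by $\xi$ and the first $m$ waiting times between winners. These are independent exponential variables with rates $\lambda(G-j)$, $0\le j<m$. The Kullback–Leibler divergence between exponential laws with rates $y$ and $z$ is at most $(y-z)^2/(yz)$. The total divergence is thus at most $(6\eta g/(\delta s))^2\le1/2$.

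By Pinsker's inequality the total variation distance is at most $1/2$. So the two conditional error probabilities sum to at least $1/2$, and $E[\ell]\ge\eta/(6\sqrt m)$. ∎

### A.4 Proof of Proposition 4

Write $x=G/N$. By the Glivenko–Cantelli theorem, $\sup_v|K_v/N-x(1-e^{-\lambda v})|\to0$ in mean, uniformly in $G$.

*Part 1.* Let $y$ be a limit point of $1-e^{-\lambda\hat t}$. If $\rho(k)y<k$, then $xy<k$ on a nondegenerate closed interval of shares above $\rho(k)$. This interval has probability bounded away from zero, and on it $R$ is abandoned with probability tending to one along a subsequence. This contradicts (5). The case $\rho(k)y>k$ is symmetric. Hence $y=k/\rho(k)$, which is the stated formula.

*Part 2.* Uniformly in $v$, $D_{K_v}/N$ is approximated in mean by
$$D(x,v)=(g-s)xe^{-\lambda v}-s(1-x).$$
This equals $s(1-x)(e^{\lambda(\bar t(x)-v)}-1)$ if $s/g\le x<1$, and is smaller than that expression if $x<s/g$. For $\delta>0$, put
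$$\tilde x=\frac{K_\delta}{N(1-e^{-\lambda\delta})},\qquad\tilde t=\bar t\big(\min\{\tilde x,\rho(k)\}\big).$$
Both are $\mathcal F_\delta$-measurable, and $\tilde x-x\to0$ in mean.

For the lower bound, let $A=\{x\le\rho(k)-\epsilon,\ T<\bar t(x)-\epsilon\}$. Apply (9) to
$$\tau=\max\big\{T,\ \min\{\max\{\delta,\tilde t\},\sigma_{m-1}\}\big\}.$$
We have $D(x,v)\ge-s$ for $v\le\delta$, and $D(x,v)\ge-g|x-\tilde x|$ for $\delta\le v\le\tilde t$. On $A$, the share $x(1-e^{-\lambda\bar t(x)})$ is below $k$ by a fixed margin. So, outside an event of vanishing probability, on $A$ the interval $[T,\tau]$ contains $[\bar t(x)-\epsilon,\bar t(x)-\epsilon/2]$. On the latter interval $D(x,v)$ is bounded below by a positive constant. Thus (9) yields
$$0\ge c\Pr(A)-s\delta-o(1),$$
with $c>0$ independent of $\delta$. Letting $\delta\to0$ shows that $\Pr(A)\to0$.

For the upper bound, take $\delta=\epsilon/2$ and $\zeta=\delta+\tilde t$. Let $B=\{\tilde x\le\rho(k),\ \zeta<\min\{T,\sigma_m\}\}\in\mathcal F_\zeta$. Since $Y_j\ge0$,
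$$E[D_{K_\zeta}\phi(T-\zeta);B]\ge0.$$
On $B$ we have $D_{K_\zeta}/N\le-s(1-\rho(k))(1-e^{-\lambda\delta})$, up to an error that vanishes in mean. Therefore $E[\phi(T-\zeta);B]\to0$.

On $\{x\le\rho(k)-\epsilon\}$, outside an event of vanishing probability, $\tilde x\le\rho(k)$ and, by (5), $T<\sigma_m$. So either $T\le\zeta$ or $B$ occurs. Since $\tilde t-\bar t(x)\to0$ in probability on this event, the upper bound follows. ∎

### A.5 Proof of Proposition 5

In the two-state model, let
$$p_\omega(t)=\frac{\rho_\omega e^{-\lambda t}}{\rho_\omega e^{-\lambda t}+1-\rho_\omega},\qquad\gamma=\frac{\rho_H}{\rho_L},\qquad\Lambda_0=\frac{q_0}{1-q_0}.$$
The odds of $H$ at $(j,t)$ are
$$\Lambda(j,t)=\Lambda_0\gamma^j\left[\frac{1-\rho_H(1-e^{-\lambda t})}{1-\rho_L(1-e^{-\lambda t})}\right]^{N-j}.\tag{12}$$
A new winner multiplies the odds by at least $\gamma$. Between winners, $\ln\Lambda$ decreases at a rate of at most $\lambda N$.

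**Lemma 2.** *In the two-state model, $p_H(\hat t)\ge s/g-1/(N-m)$. In every equilibrium of every disclosure rule, $d=S$ at all histories with $t\ge\hat t$.*

*Proof.* The first claim is trivial if $\hat t=0$. Otherwise (11) gives $G^*\le E_{m,\hat t}[G]\le m+(N-m)p_H(\hat t)$, which implies it.

For $v\ge\hat t$, (11) gives $E_{m-1,v}[D_{m-1}]\le0$. By (12), an unsure voter's probability of being good increases with $j$. Hence $E_{j,v}[D_j]\le0$ for all $j<m$. Now use downward induction on the ceiling $j$, starting from Proposition 1. If $j<m-1$, a new winner raises the ceiling and triggers $S$ at once. So (3) is nonpositive, and (E1) forces $S$. ∎

*Sufficiency.* We have
$$G^*/N-\rho_L\ge s/g-\rho_L,\qquad\rho_H-G^*/N=(1-s/g)\big(k^*-(m-1)/N\big).$$
Under (6), both gaps divided by $\varepsilon_N$ tend to infinity. For the second gap, consider separately $m\le k^*N/2$, where the gap is bounded below, and $m>k^*N/2$, where $\varepsilon_N=O(N^{-1/2})$.

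In state $\omega$, $G/N$ has mean $\rho_\omega$ and standard deviation at most $N^{-1/2}\le\varepsilon_N$. So with probability tending to one, a wrong outcome makes $\ell$ at least half the gap. By (5) and Markov's inequality, information is aggregated.

*Necessity.* By (12), $\Pr(T=\infty\mid H)\le\gamma^m\Pr(T=\infty\mid L)$. Aggregation therefore requires $m\to\infty$.

Suppose next that $\sqrt N(k^*-m/N)\le C$ along a subsequence. We may assume that $m/N\to k\ge k^*$ along it. If $k>k^*$, then (5) gives $\Pr(T=\infty\mid H)\to0$.

If $k=k^*$, Lemma 2 gives $\hat t\le\bar t(\rho_H)+O(1/N)$. Note that $\rho_H(1-e^{-\lambda\bar t(\rho_H)})=k^*$. So in state $H$, the count $K_{\hat t}$ is binomial with success probability at most $k^*+O(1/N)$. Adoption requires $K_{\hat t}\ge m\ge k^*N-C\sqrt N$. By the central limit theorem, this has probability bounded away from one. ∎

### A.6 Proof of Proposition 6

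Part 1 was proved after Lemma 1. For part 2, put
$$a=\rho_Hg-s,\qquad\bar\Lambda=\frac{s-\rho_Lg}{a}\big(1-e^{-r\hat t_k}\big)\in(0,\Lambda_0).$$
The claimed limit is $\bar\Lambda/\Lambda_0$.

We first note that
$$\rho_L(1-e^{-\lambda\hat t_k})<k.\tag{13}$$
Otherwise $\Lambda(m,\hat t)\to0$ by (12), because $z^k(1-z)^{1-k}$ is strictly decreasing for $z\ge k$. Then $\mu(m,\hat t)/N\to(1-k)(p_L(\hat t_k)-s/g)<0$, which contradicts (11).

Steps 1–3 prove the upper bound for an arbitrary sequence of rules and equilibria. Call a stopping date *admissible* if it results from following $d$, possibly after a postponement that ends by $\hat t$.

*Step 1: Odds at early stops.* Since $\rho_H>\rho(k)$, we can choose $t_1>0$ with $p_H(t_1)>\rho(k)$. Suppose that $d(h)=S$ at a date $t\le t_1$ with ceiling $j$. By (10),
$$G^*\ge E_{j,t}[G]\ge\Pr\nolimits_{j,t}(H)\,Np_H(t_1).$$
So $\Lambda(j,t)\le C$ for a constant $C$ and all large $N$. Let $\beta_N(j)$ be the supremum of $\Lambda(j,t)$ over these histories, or zero if there are none. Define
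$$\beta=\sup_j\ \limsup_{N\to\infty}\beta_N(j)\le C.$$

For each fixed $n$, uniformly over admissible $\tau$,
$$\tau<\infty\text{ and }K_\tau\le n\quad\Longrightarrow\quad\Lambda(K_\tau,\tau)\le\beta+o(1).\tag{14}$$
Indeed, from $t_1$ on these odds are at most $\Lambda(n,t_1)\to0$. Before $t_1$, comparison with the odds at the ceiling bounds them by $\max\{\max_{j\le n+l}\beta_N(j),\ C\gamma^{-l}\}$, for every $l$.

*Step 2: A payoff bound.* Fix $i$ and $M$. Start from $(i,v)$ with $v\le M/N$, so that $\Lambda=\Lambda(i,v)$ is bounded and bounded away from zero. For an admissible $\tau\ge v$, let
$$\alpha_\omega=\Pr\nolimits_{i,v}(\tau<\infty,\ K_\tau\le i+n\mid\omega).$$
We write $\mathrm{err}$ for any term that vanishes, uniformly in $v$ and $\tau$, when first $N\to\infty$ and then $n\to\infty$.

By (14) and a change of measure,
$$\Lambda\alpha_H\le\beta\alpha_L+o(1).\tag{15}$$
By (10) and Lemma 1(b), $E_{i,v}[\Delta^+;\tau<\infty,\ K_\tau\ge i+n]\le N/(2\sqrt n)$. In state $H$ we have $\Delta/N\to\rho_H-\rho(k)>0$ in probability. Hence
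$$\Pr\nolimits_{i,v}(\tau<\infty\mid H)=\alpha_H+\mathrm{err}.\tag{16}$$

In state $L$, Lemma 2 and (13) give $\tau\le\hat t$ with probability tending to one. On the event defining $\alpha_L$, we have $\tau<\sigma_{i+n+1}$, which tends to zero in probability. For fixed $j$, $D_j/N$ tends in probability to $a$ in state $H$ and to $\rho_Lg-s$ in state $L$. Therefore
$$V:=\frac{rE_{i,v}[D_j\phi(\tau-v)]}{aN\Pr_{i,v}(L)}\ge\Lambda(1-\alpha_H)-\bar\Lambda(1-\alpha_L)-\mathrm{err}.$$
If $\beta>\bar\Lambda$, substituting (15) gives
$$V\ge\Lambda(1-\alpha_H)\left(1-\frac{\bar\Lambda}\beta\right)-\bar\Lambda\left(1-\frac\Lambda\beta\right)-\mathrm{err}.\tag{17}$$
Since (15) also gives $\Lambda(1-\alpha_H)\ge\Lambda-\beta-o(1)$, it follows that
$$V\ge\Lambda-\beta-\mathrm{err}.\tag{18}$$

*Step 3: Proof that $\beta\le\bar\Lambda$.* Suppose that $\beta>\bar\Lambda$. Put $\kappa=\gamma^{1/3}$ and $w=(\ln\kappa)/\lambda$, and let $0<\eta<\beta(1-1/\kappa)$. By the definition of $\beta$, there are a fixed $j$ and, along a subsequence, histories with $d=S$, ceiling $j$ and dates $t_N$ such that
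$$\Lambda(j,t_N)>\beta-\eta>\beta/\kappa.$$
By (12), $t_N=O(1/N)$. A winner at any date $v\in(t_N,t_N+w/N]$ raises the odds to at least $\gamma\kappa^{-2}\beta=\kappa\beta$.

By (E2), the postponement until $\hat t$ has a nonpositive payoff for some past path and some value of $\xi$. Fix these, and let $u_N>t_N$ be the corresponding date $u$ in (3). Passing to a further subsequence, we have one of two cases.

Suppose that $u_N\le t_N+w/N$. By (18) with $i=j+1$, the continuation term in (3) is at least a positive constant times $N$. So is $X(j,v)$, while $E_{j,v}[D_j]\ge-sN$. The integrand in (3) is thus positive for large $N$, a contradiction.

Suppose that $u_N>t_N+w/N$. In state $H$, a winner arrives by $t_N+w/N$ with probability $1-e^{-\lambda\rho_Hw}+o(1)$. From there, by (15), the probability in $H$ of stopping with at most $j+n$ winners is at most $1/\kappa+o(1)$. So, starting from $(j,t_N)$,
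$$1-\alpha_H\ge c_0-o(1),\qquad c_0=(1-e^{-\lambda\rho_Hw})(1-1/\kappa).$$
Now (17) gives $V\ge c_0(\beta-\bar\Lambda)/\kappa-\eta-\mathrm{err}$. This is positive when $\eta$ is small and $n$ and $N$ are large, again a contradiction.

Hence $\beta\le\bar\Lambda$. Applying (15) and (16) at $(0,0)$ gives
$$\limsup_{N\to\infty}\Pr(T<\infty\mid H)\le\bar\Lambda/\Lambda_0.$$

*Step 4: Attainment.* Fix $\Lambda_1\in(0,\bar\Lambda)$ and $n\ge1$, and take $N$ large. Consider the following rule. When $\Lambda(K_t,t)$ first falls to $\Lambda_1$, announce $K_t$ if $K_t\le n$. Announce nothing else. Any announcement is made by the date $t^{(n)}=O(1/N)$ that solves $\Lambda(n,t^{(n)})=\Lambda_1$.

Let $d=S$ at the moment of an announcement and from $\hat t$ on, and let $d=R$ otherwise. Except at the moment of an announcement, the ceiling is $m-1>n$. Conditional on that count no further announcement can occur, so (E1) and (E2) hold as with private payoffs.

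At an announcement, the ceiling is the announced count, and any postponement keeps $R$ at least until $\hat t$. Its normalized payoff $V$ is at most $\Lambda_1-\bar\Lambda+o(1)<0$. So $d$ is an equilibrium.

An announcement occurs whenever $K_{t^{(n)}}\le n$, and the odds at an announcement equal $\Lambda_1$. Therefore
$$\Pr(T<\infty\mid H)\ge\frac{\Lambda_1}{\Lambda_0}\Pr(K_{t^{(n)}}\le n\mid L).$$
By (12), in state $L$ the count $K_{t^{(n)}}$ converges to a Poisson variable with mean
$$\frac{\ln(\Lambda_0/\Lambda_1)+n\ln\gamma}{\gamma-1}.$$
Since $\ln\gamma<\gamma-1$, this variable is at most $n$ with probability tending to one as $n\to\infty$. Letting $\Lambda_1\uparrow\bar\Lambda$ proves (8). ∎
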